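\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\order}{\mathcal{O}}
\newcommand{\chain}{\mathcal{C}}
\newcommand{\hP}{\widehat{\Pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\codeg}{\operatorname{codeg}}
\newcommand{\NP}{\textnormal{NP}}
\newcommand{\coNP}{\textnormal{co-NP}}
\numberwithin{equation}{section}

\title{The Complexity of Levelness of Order Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Haase, Kohl, and Tsuchiya showed that levelness of order polytopes is in $\coNP$. We prove that it is $\coNP$-complete, and we find the exact codegree at which this begins. In codegree at most $4$ a simple criterion decides levelness in cubic time, while in every fixed codegree at least $5$ the problem is $\coNP$-complete. The same dichotomy holds for chain polytopes. We also decide levelness of an order polytope in time polynomial in its number of vertices. Under the Exponential Time Hypothesis, the resulting bounds in terms of the degree of the polytope and the width of the poset are optimal up to constant factors in the exponent. Finally, levelness of alcoved polytopes is $\coNP$-complete in every codegree.
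\end{abstract}

\maketitle

\section{Introduction}

A finite poset $\Pi$ with $d$ elements determines two $d$-dimensional lattice polytopes, the order polytope $\order(\Pi)$ and the chain polytope $\chain(\Pi)$ of Stanley~\cite{Sta86}. Algebraic properties of their Ehrhart rings can often be read off from the Hasse diagram. For example, Hibi~\cite{Hib87} proved that $\order(\Pi)$ is Gorenstein exactly when all maximal chains of $\Pi$ have the same length. This paper asks whether there is a comparably simple test for the weaker property of being \emph{level}~\cite{Sta77}, which requires all minimal generators of the canonical module to have the same degree.

Ene, Herzog, Hibi, and Saeedi Madani~\cite{EHHS} found a necessary condition that can be checked on each cover relation, but it is not sufficient. Miyazaki characterized level order polytopes~\cite{Miy17}, and later level chain polytopes~\cite{Miy20}, by conditions on all zigzag sequences of a certain kind. The work closest to ours is that of Haase, Kohl, and Tsuchiya~\cite{HKT}. They characterized level order polytopes by negative cycles in weighted digraphs and deduced that levelness is in $\coNP$. Their algorithm runs through exponentially many subgraphs of the Hasse diagram. To our knowledge, neither a polynomial algorithm nor a hardness result was known.

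We settle the complexity in every codegree. The codegree of $\order(\Pi)$ and of $\chain(\Pi)$ is one more than the number of elements of a longest chain, and we call it the codegree of $\Pi$.

\begin{theorem*}[see Theorems~\ref{thm:small} and~\ref{thm:main}]
Fix $r\ge 2$, and consider the problem of deciding whether $\order(\Pi)$ is level for posets $\Pi$ of codegree $r$.
\begin{enumerate}
\item For $r\le 4$, it can be solved in time $O(d^3)$.
\item For $r\ge 5$, it is $\coNP$-complete, even for connected posets.
\end{enumerate}
Both statements also hold for $\chain(\Pi)$.
\end{theorem*}

Thus, unless $\NP=\coNP$, no characterization of levelness can provide short certificates for all level posets, even those without a chain of five elements. The first statement comes from an explicit criterion, which is the same for both polytopes. The second comes from a construction with a large gap.

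\begin{corollary*}[see Corollary~\ref{cor:gap}]
For every $\varepsilon>0$, it is $\NP$-hard to distinguish level posets of codegree $5$ from posets of codegree $5$ whose canonical module has a minimal generator of degree greater than $d^{1-\varepsilon}$.
\end{corollary*}

For comparison, no minimal generator has degree greater than $d+1$. We also determine how fast levelness can be tested in general.

\begin{theorem*}[see Theorems~\ref{thm:alg}, \ref{thm:main}, and~\ref{thm:width}]
If $\order(\Pi)$ has $N$ vertices, its levelness can be decided in time $O(d^4N)$. In particular, it can be decided in time $2^s d^{O(1)}$ and in time $d^{\,w+O(1)}$, where $s$ is the degree of $\order(\Pi)$ and $w$ is the width of $\Pi$. Under the Exponential Time Hypothesis, it cannot be decided in time $2^{o(s)}d^{O(1)}$, nor in time $f(w)\,d^{\,o(w)}$ for any computable $f$.
\end{theorem*}

For the larger class of alcoved polytopes, also studied in~\cite{HKT}, small codegree does not help.

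\begin{corollary*}[see Corollary~\ref{cor:alcoved}]
For every $c\ge1$, levelness of alcoved polytopes of codegree $c$ is $\coNP$-complete.
\end{corollary*}

The paper is organized as follows. Section~\ref{sec:background} fixes notation. Section~\ref{sec:miyazaki} recalls Miyazaki's results, and Section~\ref{sec:algorithm} turns them into an algorithm. Section~\ref{sec:small} treats codegree at most $4$, and Section~\ref{sec:hard} treats all larger codegrees. The lower bound for the width is proved in Section~\ref{sec:width}, and Section~\ref{sec:alcoved} deals with alcoved polytopes.

\section{Background and Notation}\label{sec:background}

\subsection{Level Polytopes}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. Its Ehrhart ring is the semigroup ring of the lattice points in the cone over $P\times\{1\}$, graded by the last coordinate, which we call the \emph{height}. By the Danilov--Stanley theorem~\cite[Thm.~6.31]{BG}, the canonical module is spanned by the interior lattice points of this cone.

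An interior lattice point is \emph{minimal} if it is not the sum of an interior lattice point and a nonzero lattice point of the cone. These points are the minimal generators of the canonical module. The \emph{codegree} $\codeg(P)$ is the least height of an interior lattice point, and the \emph{degree} of $P$ is $d+1-\codeg(P)$. The polytope is \emph{level} if every minimal point has height $\codeg(P)$. We use the following standard bound.

\begin{lemma}\label{lem:height}
Minimal points have height at most $d+1$.
\end{lemma}
\begin{proof}
Triangulate $P$ into lattice simplices. An interior point of the cone is a positive combination of the vertices of one simplex, placed at height $1$, and all positive combinations of these vertices are interior. If its height exceeds $d+1$, some coefficient exceeds $1$, and the corresponding vertex can be subtracted.
\end{proof}

\subsection{Order and Chain Polytopes}
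Posets are finite and nonempty. We write $\hP$ for $\Pi$ with a new least element $-\infty$ and a new greatest element $\infty$, and $i\lessdot j$ if $j$ covers $i$. The length of a chain is its number of elements minus one, and $\rk[i,j]$ is the greatest length of a chain from $i$ to $j$. A \emph{filter} is an upward closed set, and the \emph{width} is the greatest size of an antichain. Paths never repeat a vertex.

The polytope $\order(\Pi)$ consists of the order-preserving maps $\Pi\to[0,1]$. The polytope $\chain(\Pi)$ consists of the maps $\Pi\to\R_{\ge0}$ whose sum over each chain is at most $1$. Their lattice points are their vertices, which are the indicator vectors of filters and of antichains, respectively. Both have unimodular triangulations~\cite{Sta86}, so their Ehrhart rings are generated in height $1$. Both have codegree $\rk[-\infty,\infty]$. We call $\Pi$ \emph{level} if $\order(\Pi)$ is level.

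A \emph{labeling of height $k$} is a strictly order-preserving map $x\colon\hP\to\Z$ with $x(-\infty)=0$ and $x(\infty)=k$. Labelings are the interior lattice points of the cone over $\order(\Pi)$. Hence $x$ fails to be minimal exactly when $x-\one_F$ is a labeling for some filter $F$ of $\hP$ with $\infty\in F$ and $-\infty\notin F$.

The interior lattice points of height $k$ for $\chain(\Pi)$ are the maps $\xi\colon\Pi\to\Z_{\ge1}$ with $\xi(K):=\sum_{v\in K}\xi(v)\le k-1$ for all chains $K$. Call $K$ \emph{tight} if equality holds. Tight chains are maximal chains. Such a point fails to be minimal exactly when
\begin{equation}\label{eq:antichain}
\text{some antichain in $\{v:\xi(v)\ge2\}$ meets every tight chain.}
\end{equation}

We call $\Pi$ \emph{$X$-free} if no element has both two incomparable elements below it and two incomparable elements above it. Two known results relate the polytopes.

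\begin{theorem}\label{thm:compare}
Let $\Pi$ be a poset.
\begin{enumerate}
\item \textup{(Hibi--Li \cite[Thm.~2.1]{HL})} If $\Pi$ is $X$-free, then $\order(\Pi)$ and $\chain(\Pi)$ are unimodularly equivalent.
\item \textup{(Miyazaki \cite{Miy20})} If $\chain(\Pi)$ is level, then so is $\order(\Pi)$.
\end{enumerate}
\end{theorem}

The converse of (2) is false in general~\cite{Miy20}.

\subsection{Complexity}
A poset is given by its Hasse diagram. The Exponential Time Hypothesis (ETH) implies that satisfiability of $3$-CNF formulas with $q$ clauses cannot be decided in time $2^{o(q)}$, see~\cite{IPZ}.

In the problem \textsc{Multicolored Independent Set}, the vertices of a graph are divided into $k$ classes, and one asks for an independent set with one vertex from each class. It is $\mathrm{W}[1]$-hard with respect to $k$. Under ETH it cannot be solved on $n$-vertex graphs in time $f(k)n^{o(k)}$ for any computable $f$, see~\cite[Ch.~13--14]{Cygan}.

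\section{Miyazaki's Criterion}\label{sec:miyazaki}

We state Miyazaki's results with the conventions of~\cite{HKT}.

\begin{definition}[{\cite[Def.~3.1]{Miy17}}]
A possibly empty sequence $i_1<j_1>i_2<j_2>\dots>i_t<j_t$ in $\Pi$ satisfies \emph{condition $N$} if $i_m\not\le j_n$ whenever $m<n$. With $j_0=\infty$, its \emph{weight} is
\[
\sum_{n=1}^t\bigl(\rk[i_n,j_{n-1}]-\rk[i_n,j_n]\bigr)+\rk[-\infty,j_t].
\]
The greatest weight of such a sequence is denoted by $r_{\max}$.
\end{definition}

\begin{theorem}[{\cite[Cor.~3.5, Lem.~3.8, Thm.~3.9]{Miy17}}]\label{thm:miyazaki}
The greatest height of a minimal labeling is $r_{\max}$. In particular, $\Pi$ is level if and only if $r_{\max}$ equals the codegree of $\Pi$.
\end{theorem}

Following~\cite[Sec.~5]{HKT}, we attach to a labeling $x$ a digraph $\Gamma_x$ on $\hP$. Each cover relation $i\lessdot j$ gives an \emph{up-arc} $i\to j$. If $x(j)=x(i)+1$, it also gives a \emph{down-arc} $j\to i$. The next lemma is a reformulation of~\cite[Lem.~3.2, 3.3]{Miy17}.

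\begin{lemma}\label{lem:path}
A labeling $x$ is minimal if and only if $\Gamma_x$ has a directed path from $\infty$ to $-\infty$.
\end{lemma}
\begin{proof}
Let $F\subset\hP$ contain $\infty$ but not $-\infty$. No up-arc leaves $F$ exactly when $F$ is a filter. In that case, no down-arc leaves $F$ exactly when $x-\one_F$ is a labeling. So $x$ is not minimal exactly when some such $F$ has no outgoing arc, that is, when $-\infty$ cannot be reached from $\infty$.
\end{proof}

A down-arc lowers $x$ by exactly one, and an up-arc raises it by at least one. This gives the following observation, which we use repeatedly.

\begin{lemma}\label{lem:monotone}
Let $i\lessdot j$, and let $\mu$ be a function with $\mu(j)=\mu(i)+1$. Then $x-\mu$ does not decrease along any arc of $\Gamma_x$ between $i$ and $j$.\qed
\end{lemma}

\section{An Algorithm for Levelness}\label{sec:algorithm}

Whether a sequence with condition $N$ can be extended depends only on its last element and on the filter generated by the elements $i_m$. We can therefore use dynamic programming over filters, as Colbourn and Pulleyblank~\cite{CP} did for the jump number.

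\begin{theorem}\label{thm:alg}
Let $\Pi$ have $d$ elements, codegree $r$, and width $w$. Let $\order(\Pi)$ have degree $s$ and $N$ vertices. Then $r_{\max}$ can be computed, and levelness decided, with $O(d^4N)$ elementary operations. Moreover, $N\le r2^s$ and $N\le(d+1)^w$.
\end{theorem}
\begin{proof}
First compute all ranks, in time $O(d^3)$. For a filter $F$ of $\Pi$ and $j\in\Pi\cup\{\infty\}$, let $\phi(F,j)$ be the maximum of $\rk[-\infty,j]$ and the numbers
\[
\rk[i,j]-\rk[i,j']+\phi\bigl(F\cup\{v\in\Pi: v\ge i\},\,j'\bigr),
\]
where $i,j'\in\Pi$ satisfy $i<j$, $i<j'$, and $j'\notin F$. The new filter contains $j'$, so it is strictly larger than $F$, and the recursion terminates.

Condition $N$ says that $j_n$ lies outside the filter generated by $i_1,\dots,i_{n-1}$. Hence the branches of the recursion starting at $(\emptyset,\infty)$ are the sequences with condition $N$, and $\phi(\emptyset,\infty)=r_{\max}$. There are at most $(d+1)N$ pairs $(F,j)$, each with at most $d^2$ terms. Storing the computed values in a binary trie, we spend $O(d)$ operations per term. Theorem~\ref{thm:miyazaki} then decides levelness.

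Finally, $N$ is also the number of antichains. A longest chain has $r-1$ elements and omits $s$ elements, so $N\le r2^s$. By Dilworth's theorem, $\Pi$ is a union of $w$ chains, so $N\le(d+1)^w$.
\end{proof}

\section{Posets of Small Codegree}\label{sec:small}

Suppose that $\Pi$ has codegree $4$, so that its longest chains have three elements. Let $A$ and $C$ be the sets of least and of greatest elements of these chains. Let $R$ be the set of elements that lie on no such chain. The elements of $A$ are minimal, those of $C$ are maximal, and those of $R$ are minimal or maximal.

\begin{definition}
Elements $a\in A$ and $c\in C$ are \emph{linked} if the Hasse diagram of $\Pi$ has a path from $a$ to $c$ with all inner vertices in $R$. The path may be a single edge.
\end{definition}

\begin{theorem}\label{thm:small}
If $\Pi$ has codegree at most $3$, then $\order(\Pi)$ and $\chain(\Pi)$ are level. If $\Pi$ has codegree $4$, the following are equivalent and can be tested in time $O(d^3)$:
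\begin{enumerate}
\item $\chain(\Pi)$ is level;
\item $\order(\Pi)$ is level;
\item for all linked $a\in A$ and $c\in C$, there is an element $b$ with $a<b<c$.
\end{enumerate}
\end{theorem}

For comparable $a$ and $c$, the necessity of (3) is contained in~\cite[Lem.~3.13]{Miy17}.

\begin{proof}
In codegree at most $3$, all maximal chains of an interval $[v,\infty]$ with $v\in\Pi$ have the same length. Such posets are level by~\cite[Cor.~3.10]{Miy17}. They are also $X$-free, so Theorem~\ref{thm:compare}(1) covers $\chain(\Pi)$.

Now let the codegree be $4$. Condition (3) can be tested with one graph search from each $a\in A$. The implication (1)$\Rightarrow$(2) is Theorem~\ref{thm:compare}(2).

\smallskip
(2)$\Rightarrow$(3). Suppose that a path $W$ links $a$ and $c$ and that no element lies strictly between them. The vertices of $W$ are alternately minimal and maximal. Define $x$ on $\Pi$ as follows.
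\begin{itemize}
\item A minimal element gets $2$ if it is on $W$, and $1$ otherwise.
\item A maximal, non-minimal element gets $3$ if it is on $W$, and $4$ otherwise.
\item Any other element gets $3$ if it is above $a$, and $2$ otherwise.
\end{itemize}
This is a labeling of height $5$. Indeed, if $v<b<v'$, then $v$ can be on $W$ only if $v=a$, in which case $x(b)=3$. Likewise $v'$ can be on $W$ only if $v'=c$, in which case $x(b)=2$.

Choose chains $a<b'<c'$ and $a''<b''<c$. By assumption $c'\ne c$, $a''\ne a$, and $b''\not>a$. So $\infty,c',b',a$ have labels $5,4,3,2$, and $c,b'',a'',-\infty$ have labels $3,2,1,0$. Together with $W$, they form a directed path in $\Gamma_x$. By Lemma~\ref{lem:path}, $x$ is minimal, so $\order(\Pi)$ is not level.

\smallskip
(3)$\Rightarrow$(1). Let $\xi$ be an interior lattice point of height $k\ge5$ for $\chain(\Pi)$. We verify~\eqref{eq:antichain}. Put $\eta=\xi-1\ge0$ and $m=k-4\ge1$. Every chain $K$ satisfies
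\begin{equation}\label{eq:eta}
\eta(K)+|K|\le m+3,
\end{equation}
with equality exactly for the tight chains.

Let $H$ be the graph on $\Pi$ whose edges are the pairs $u<v$ with $\eta(u)=1$ and $\eta(v)=m$. Such a pair is a tight chain, so $u$ is minimal, $v$ is maximal, and $u\lessdot v$. Put $C_m=\{c\in C:\eta(c)=m\}$, and let $Y$ be the union of the components of $H$ that meet $C_m$. Then $Y=Y^-\sqcup Y^+$, where $Y^-$ consists of minimal elements with $\eta=1$ and $Y^+$ of maximal elements with $\eta=m$. No element of $Y$ is isolated in $\Pi$.

We claim that $Y^-\subset R$. Otherwise there is a path in $H$ from some $a\in A$ to some $c\in C_m$, and we take a shortest one. Its inner vertices are in $R$, because any of its vertices in $C$ lies in $C_m$. By (3) there is a chain $a<b<c$. It violates~\eqref{eq:eta}, since $\eta(a)+\eta(c)=m+1$. This proves the claim.

Let $B$ be the antichain of minimal elements of $T=\{v:\eta(v)\ge1\}\setminus Y^-$. If $v\in Y^+$ and $u<v$ has $\eta(u)\ge1$, then $\eta(u)=1$ by~\eqref{eq:eta}, and so $u\in Y^-$. Hence $Y^+\subset B$.

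Let $K$ be a tight chain. If $K$ contains some $u\in Y^-$, then $u$ is a non-isolated element of $R$. Thus $K=\{u<v\}$ with $\eta(v)=m$, and $v\in Y^+\subset B$.

Otherwise, let $v$ be the least element of $K$ with $\eta(v)\ge1$. It exists because $\eta(K)\ge m$, and it lies in $T$. Suppose that $v\notin B$, and pick $u<v$ in $T$. The chain $K'=\{u\}\cup\{v'\in K:v'\ge v\}$ has $\eta(K')>\eta(K)$, so $|K'|<|K|$ by~\eqref{eq:eta}. This forces $K$ to have three elements, of which $v$ is the greatest. Then $\eta(v)=\eta(K)=m$, so $v\in C_m\subset Y^+\subset B$, a contradiction. Hence $B$ meets every tight chain.
\end{proof}

\section{Posets of Codegree at Least Five}\label{sec:hard}

We first encode satisfiability by two paths that must be separated by a filter. We then build a poset in which each such separation raises the height of a minimal labeling by one. Encoding a formula by two interfering paths goes back to Fortune, Hopcroft, and Wyllie~\cite{FHW} and Bienstock~\cite{Bie}, though the construction below differs from theirs.

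\subsection{Separating Two Paths by a Filter}
Call a nonempty CNF formula \emph{normal} if every variable has exactly one negative occurrence and at least one positive occurrence. Any $3$-CNF formula can be made normal with linear growth and without changing its satisfiability. For each variable $z$, replace $\neg z$ everywhere by a new variable $z'$, and then add the clauses $z\vee z'$ and $\neg z\vee\neg z'$.

Let $\varphi$ be a normal formula with clauses numbered $1,\dots,q$. List its positive occurrences as $o_1,\dots,o_m$, keeping those of each variable consecutive. Put $I(o_i)=\{i-1,i\}$. For the negative occurrence $o$ of a variable, let $I(o)$ be the union of the sets $I(o_i)$ over the positive occurrences of that variable. Then every $I(o)$ is an interval of integers, and
\begin{equation}\label{eq:interval}
\begin{gathered}
\{i-1,i\}\subset I(o)\text{ if and only if $o=o_i$ or}\\
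\text{$o$ is the negative occurrence of the variable of $o_i$.}
\end{gathered}
\end{equation}

\begin{definition}
The poset $G=G_\varphi$ has \emph{upper} elements $\alpha_0,\dots,\alpha_m$ and $w_o$, and \emph{lower} elements $\beta_0,\dots,\beta_q$ and $u_o$, where $o$ runs through all occurrences. Its relations are
\begin{align*}
u_o&<\alpha_i &&\text{for } i\in I(o),\\
\beta_{j-1},\beta_j&<w_o &&\text{for $o$ in clause } j,\\
u_o&<w_o &&\text{for all } o,\\
\beta_j&<\alpha_i &&\text{for all } i,j.
\end{align*}
A filter $S$ of $G$ is \emph{separating} if the Hasse diagram of $G$ has a path from $\alpha_0$ to $\alpha_m$ inside $S$ and a path from $\beta_0$ to $\beta_q$ outside $S$.
\end{definition}

\begin{lemma}\label{lem:sat}
The formula $\varphi$ is satisfiable if and only if $G$ has a separating filter.
\end{lemma}
\begin{proof}
Given a satisfying assignment, let $S$ consist of all $\alpha_i$, together with $u_o$ and $w_o$ for the false occurrences $o$. This is a filter. For each $i$, one of the two occurrences in~\eqref{eq:interval} is false, so $\alpha_{i-1}$ and $\alpha_i$ have a common neighbor in $S$. Each clause $j$ has a true occurrence, so $\beta_{j-1}$ and $\beta_j$ have a common neighbor outside $S$. Thus $S$ is separating.

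Conversely, let $S$ be separating, with paths $W_\alpha$ inside $S$ and $W_\beta$ outside $S$. We first note:
\begin{itemize}
\item[($*$)] If all $\alpha_i$ lie in $S$, then $W_\beta$ contains every $\beta_j$, and each clause has an occurrence $o$ with $w_o\notin S$.
\end{itemize}
Indeed, $u_o$ has only one neighbor besides the $\alpha_i$, so it is not on $W_\beta$. Hence $W_\beta$ alternates between elements $\beta_j$ and $w_o$, and the index $j$ changes by one in every two steps. This gives ($*$).

If some $\beta_j$ were in $S$, then all $\alpha_i$ would be in $S$, and ($*$) would put $\beta_j$ on $W_\beta$, which is impossible. So $W_\alpha$ avoids all $\beta_j$. It also avoids all $w_o$, since $w_o$ has only one other neighbor. Thus $W_\alpha$ alternates between elements $\alpha_i$ and $u_o$.

For each $i\ge1$, the path $W_\alpha$ steps at some point from an index below $i$ to an index at least $i$. It does so through some $u_o\in S$ with $\{i-1,i\}\subset I(o)$. In particular, all $\alpha_i$ lie in $S$. By ($*$), each clause has an occurrence $o$ with $w_o\notin S$, and hence with $u_o\notin S$.

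Declare a variable true if $u_o\in S$ for its negative occurrence $o$. It remains to see that every occurrence $o$ with $u_o\notin S$ is true. For negative $o$ this is the definition. For $o=o_i$ it follows from~\eqref{eq:interval} and the previous paragraph.
\end{proof}

\subsection{The Reduction}
Let $U$ be obtained from $G$ by inserting one new element $b$ with $\beta_0<b<\alpha_m$. In the Hasse diagram, this subdivides the edge between $\beta_0$ and $\alpha_m$.

\begin{definition}
Let $r\ge5$ and $\ell\ge r-2$. The poset $\Pi(\varphi,r,\ell)$ consists of a chain $D=\{\delta_1<\dots<\delta_{r-1}\}$ and copies $U^1,\dots,U^\ell$ of $U$, joined by the relations
\[
\delta_2<\alpha_0^1\qquad\text{and}\qquad\beta_q^h<\alpha_0^{h+1}\quad(1\le h<\ell).
\]
Superscripts indicate the copy.
\end{definition}

This poset is connected. Every chain not contained in $D$ has at most three elements, so the codegree is $r$. The only elements that are neither minimal nor maximal are the $b^h$ and $\delta_2,\dots,\delta_{r-2}$. The elements below any one of them form a chain, so the poset is $X$-free.

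\begin{proposition}\label{prop:reduction}
If $\varphi$ is satisfiable, then $\Pi(\varphi,r,\ell)$ has a minimal labeling of height $\ell+3>r$. If $\varphi$ is unsatisfiable, then $\Pi(\varphi,r,\ell)$ is level.
\end{proposition}
\begin{proof}
On every copy of $U$, put $\mu=2$ on the upper elements, and $\mu=1$ on the lower elements and on $b$.

Suppose that $\varphi$ is satisfiable, and let $S$ be a separating filter. Define
\[
x(\delta_i)=i,\qquad x(b^h)=\ell-h+2,\qquad x(v^h)=\ell-h+\mu(v)+\one_S(v)\quad(v\in G).
\]
Since $S$ is a filter, $x$ is strictly order-preserving on each copy of $G$. The labels of $\alpha_m^h$, $b^h$, $\beta_0^h$ are $\ell-h+3$, $\ell-h+2$, $\ell-h+1$. Also $x(\alpha_0^{h+1})=x(\beta_q^h)+1$, and $x(\alpha_0^1)=\ell+2>x(\delta_2)$. All labels lie between $1$ and $\ell+2$, so $x$ is a labeling of height $\ell+3$.

Along the two paths belonging to $S$, adjacent labels differ by one. Since $x(\beta_q^\ell)=1$, the digraph $\Gamma_x$ contains a directed path
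\[
\infty\to\alpha_0^1\rightsquigarrow\alpha_m^1\to b^1\to\beta_0^1\rightsquigarrow\beta_q^1\to\alpha_0^2\rightsquigarrow\cdots\rightsquigarrow\beta_q^\ell\to-\infty .
\]
By Lemma~\ref{lem:path}, $x$ is minimal.

Now suppose that $\varphi$ is unsatisfiable. Let $x$ be a minimal labeling of height $k$, and let $W$ be a directed path from $\infty$ to $-\infty$ in $\Gamma_x$. We must show that $k\le r$. Put $f=x-\mu$ on $U^1\cup\dots\cup U^\ell$. By Lemma~\ref{lem:monotone}, the only arcs within this set along which $f$ decreases are the arcs $b^h\to\beta_0^h$, and there it drops by exactly one. So the part of $W$ inside any one copy lowers $f$ by at most one.

\emph{Claim: a directed path inside one copy from $\alpha_0$ to $\beta_q$, or from $\beta_q$ to $\alpha_0$, does not lower $f$ overall.}

The function $f$ is order-preserving on the copy of $G$. Hence $f(\alpha_0)\ge f(\beta_q)$, which settles the second direction. Suppose that a path from $\alpha_0$ to $\beta_q$ lowers $f$, and put $e=f(\alpha_0)$. The path must contain $\alpha_m\to b\to\beta_0$. Moreover, $f$ equals $e$ on the part from $\alpha_0$ to $\alpha_m$, and $e-1$ on the part from $\beta_0$ to $\beta_q$. Then $\{v\in G:f(v)\ge e\}$ is a separating filter, contrary to Lemma~\ref{lem:sat}. This proves the claim.

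In the Hasse diagram of the poset, the pieces $D,U^1,\dots,U^\ell$ lie in a row, and neighboring pieces are joined by a single edge. So $W$ visits consecutive pieces, each of them once, and the claim applies to all of them except the first and the last.

Let $v$ and $v'$ be the first and last inner vertices of $W$. Then $x(v)=k-1$ and $x(v')=1$. Thus $f(v)\ge k-3$ if $v\notin D$, and $f(v')\le0$ if $v'\notin D$. There are four cases.
\begin{enumerate}
\item If $v,v'\in D$, then $W$ runs down $D$, and $k=r$.
\item If $v,v'\notin D$, then $W$ avoids $D$, and only the first and the last copy can lower $f$. Hence $(k-3)-2\le0$, that is, $k\le5$.
\item If $v\in D$ and $v'\notin D$, then $W$ runs down from $\delta_{r-1}$ to $\delta_2$ and goes on to $\alpha_0^1$. So $x(\delta_2)=k-r+2$ and $f(\alpha_0^1)\ge k-r+1$. Only the last copy can lower $f$, so $k-r\le0$.
\item If $v\notin D$ and $v'\in D$, then $W$ ends with $\alpha_0^1\to\delta_2\to\delta_1\to-\infty$. So $f(\alpha_0^1)=1$. Only the first copy can lower $f$, so $(k-3)-1\le1$, that is, $k\le5$.
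\end{enumerate}
In all cases $k\le r$.
\end{proof}

\begin{theorem}\label{thm:main}
For every fixed $r\ge5$, deciding whether $\order(\Pi)$ is level is $\coNP$-complete for connected posets $\Pi$ of codegree $r$. Under ETH, it cannot be done in time $2^{o(d)}$. The same statements hold for $\chain(\Pi)$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:reduction}, $\Pi(\varphi,r,r-2)$ is level if and only if $\varphi$ is unsatisfiable. This poset can be built in polynomial time, and its number of elements is linear in the length of $\varphi$. This gives both lower bounds for order polytopes. They carry over to chain polytopes because the poset is $X$-free.

Membership in $\coNP$ is proved in~\cite[Sec.~5]{HKT} for order polytopes. For chain polytopes, a certificate is a minimal point $\xi$ of height $k$ with $r<k\le d+1$, see Lemma~\ref{lem:height}. To verify it, compute by dynamic programming the number $\tau$ of tight chains and, for each $v$, the number $\tau_v$ of tight chains through $v$. An antichain meets each chain at most once. So~\eqref{eq:antichain} holds exactly when some antichain $B\subset\{v:\xi(v)\ge2\}$ has $\sum_{v\in B}\tau_v=\tau$. An antichain of maximum weight can be found in polynomial time~\cite[Ch.~14]{Sch}.
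\end{proof}

Since the degree $s$ is at most $d$, the theorem also excludes the running time $2^{o(s)}d^{O(1)}$ under ETH.

\begin{corollary}\label{cor:gap}
For every $\varepsilon>0$, it is $\NP$-hard to distinguish, among posets of codegree $5$ with $d$ elements, the level ones from those with $r_{\max}>d^{1-\varepsilon}$.
\end{corollary}
\begin{proof}
Fix an integer $c\ge1/\varepsilon$, and put $\ell=(2|U|)^c$. The poset $\Pi(\varphi,5,\ell)$ has $d=\ell|U|+4\le\ell^{1+1/c}$ elements, a number polynomial in the length of $\varphi$. Since $\ell+3>d^{\,c/(c+1)}\ge d^{1-\varepsilon}$, Proposition~\ref{prop:reduction} applies.
\end{proof}

\section{Posets of Bounded Width}\label{sec:width}

By Theorem~\ref{thm:alg}, levelness can be decided in polynomial time for each fixed width. We now show that the exponent has to grow linearly with the width.

\begin{theorem}\label{thm:width}
Deciding that $\order(\Pi)$ is not level is $\mathrm{W}[1]$-hard with respect to the width $w$ of $\Pi$. Under ETH, it cannot be done in time $f(w)\,d^{\,o(w)}$ for any computable $f$. The same statements hold for $\chain(\Pi)$.
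\end{theorem}

We reduce from \textsc{Multicolored Independent Set}. After padding, the vertices are the pairs $(a,v)$ with $1\le a\le k$ and $0\le v<L$, where $L\ge3$. We may assume that there is at least one edge and that every edge joins two different classes.

Let $e_0,\dots,e_{T-1}$ be the list of all edges, repeated $kL$ times. A \emph{slot} is a pair $(a,p)$ with $1\le a\le k$ and $0\le p<TL$. We divide the slots into \emph{groups}. If $e_t$ joins $(a,v)$ and $(a',v')$, then $(a,tL+v)$ and $(a',tL+v')$ form a group. Every other slot is a group by itself.

Number the groups $1,\dots,n$ so that the number $g(a,p)$ of the group of $(a,p)$ is strictly increasing in $p$. This is possible because only one group has two elements for each value of $\lfloor p/L\rfloor$. A \emph{schedule} is a set of slots that has at most one slot in each group, and in which distinct slots $(a,p)$ and $(a,p')$ satisfy $|p-p'|\ge L$.

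Repeating the list is a device familiar from~\cite{LMS}. It is used in the next lemma.

\begin{lemma}\label{lem:schedule}
There is a schedule with at least $kT$ slots if and only if the graph has a multicolored independent set.
\end{lemma}
\begin{proof}
If the vertices $(a,v_a)$ are independent, the slots $(a,tL+v_a)$ form a schedule with $kT$ slots.

Conversely, a schedule has at most one slot for each $a$ and each value of $\lfloor p/L\rfloor$. So a schedule with at least $kT$ slots consists of slots $(a,tL+v_a(t))$ with $0\le v_a(t)<L$, one for each $a$ and $t$. Each $v_a(t)$ is non-decreasing in $t$. The vector $(v_a(t))_a$ therefore changes fewer than $kL$ times, and it is constant during one full pass through the list of edges. This constant vector gives an independent set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:width}]
We construct an $X$-free poset $\Pi$ of polynomial size and width at most $3k+2$ that is non-level exactly when there is a schedule with at least $kT$ slots. The theorem then follows from Lemma~\ref{lem:schedule} and Theorem~\ref{thm:compare}(1).

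\smallskip
\emph{The poset.} For each $a$, the \emph{block} $B_a$ consists of three chains
\[
\rho^a_0>\dots>\rho^a_{TL+L-2},\qquad\lambda^a_0>\dots>\lambda^a_{TL-1},\qquad\nu^a_0>\dots>\nu^a_{TL-1},
\]
with the relations $\lambda^a_p<\rho^a_p$ and $\nu^a_p<\rho^a_{p+L-1}$. It is graded by
\[
\mu(\rho^a_p)=-p,\qquad\mu(\lambda^a_p)=-p-1,\qquad\mu(\nu^a_p)=-p-L.
\]
Let $Z$ be a chain with greatest element $z_0$, least element $y_{n+1}$, and marked elements
\[
z_0>y_1\gtrdot z_1>y_2\gtrdot z_2>\dots>y_n\gtrdot z_n>y_{n+1}.
\]
Each \emph{long interval} $J_g=[y_{g+1},z_g]$, for $0\le g\le n$, has length $M$. Let $\Pi_0$ consist of $Z$ and the blocks, with the additional relations
\[
\lambda^a_p<y_{g(a,p)}\qquad\text{and}\qquad\nu^a_p<z_{g(a,p)}.
\]
Since $g(a,p)$ increases with $p$, all the listed relations between different chains are cover relations. The number of Hasse edges of $\widehat{\Pi}_0$ outside the long intervals does not depend on $M$, and we let $M$ be this number plus one.

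The chain $Z\cup\{\pm\infty\}$ has length $h=(n+1)M+n+2$. Any other maximal chain of $\widehat{\Pi}_0$ misses $J_n$ and so has length less than $(n+1)M$. Put
\[
\theta=h+kT(L-2),
\]
and let $\Pi$ be the disjoint union of $\Pi_0$ and a chain with $\theta-2$ elements. Then $\Pi$ has codegree $\theta-1$ and is a union of $3k+2$ chains. Only a chain lies below each $\lambda^a_p$ and each $\nu^a_p$, and only a chain lies above each other element. So $\Pi$ is $X$-free.

\smallskip
\emph{From a schedule to non-levelness.} Take a schedule with $kT$ slots, listed in the order of their groups. Replace each slot $(a,p)$ by
\[
\lambda^a_p<\rho^a_p>\nu^a_p<z_{g(a,p)},
\]
and concatenate. We check condition $N$. The elements $\rho$ above $\lambda^a_p$ or $\nu^a_p$ belong to $B_a$ and have index at most $p+L-1$, while later slots of class $a$ have index at least $p+L$. Also, $\lambda^a_p$ is not below $z_g$ for $g\ge g(a,p)$, and $\nu^a_p$ is not below $z_g$ for $g>g(a,p)$. So condition $N$ holds.

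To estimate the weight, compare with the descent along $Z\cup\{\pm\infty\}$. Each slot replaces one edge $y_g\gtrdot z_g$ by one step down, one step up, $L$ steps down, and one step up, where the steps up are cover relations. Hence the weight is at least $h+kT(L-2)=\theta$. By Theorem~\ref{thm:miyazaki}, $\Pi$ is not level.

\smallskip
\emph{From non-levelness to a schedule.} Let $x$ be a minimal labeling of height at least $\theta$. Among the directed paths from $\infty$ to $-\infty$ in $\Gamma_x$, choose $W$ with the fewest down-arcs. Then:
\begin{equation}\label{eq:forward}
\begin{gathered}
\text{if $u$ precedes $v$ on $W$ and $u<v$,}\\
\text{then $W$ has no down-arc between $u$ and $v$.}
\end{gathered}
\end{equation}
Otherwise we could go from $u$ to $v$ by up-arcs alone and delete any cycles that arise.

The path $W$ lies in $\widehat{\Pi}_0$, since a path through the extra chain would force height $\theta-1$. It has at least $\theta>(n+1)M$ down-arcs. The inner vertices of a long interval have only two neighbors, so $W$ either descends all of that interval or uses no down-arc in it. By the choice of $M$, it descends all long intervals. By~\eqref{eq:forward}, it does so in the order $J_0,\dots,J_n$. It enters $z_0$ from $\infty$ and leaves $y_{n+1}$ to $-\infty$, as these elements have no further neighbors.

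Between $J_{g-1}$ and $J_g$, the path goes from $y_g$ to $z_g$ and avoids the rest of $Z$. It either takes the arc $y_g\to z_g$ or makes a \emph{detour} through a single block $B_a$. A detour enters at $\lambda^a_p$ and leaves at $\nu^a_p$, where $(a,p)$ is the unique slot of class $a$ in group $g$. Lemma~\ref{lem:monotone} gives $x(\lambda^a_p)-x(\nu^a_p)\le L-1$. Since $x(y_g)=x(\lambda^a_p)+1$ and $x(z_g)\ge x(\nu^a_p)+1$, we get $x(y_g)-x(z_g)\le L-1$. Summing along $W$,
\[
\theta\le x(\infty)\le h+(L-2)\cdot\#\{\text{detours}\}.
\]
So there are at least $kT$ detours. Their slots lie in different groups.

It remains to consider two detours with slots $(a,p)$ and $(a,p')$, where $p<p'$. Put $g'=g(a,p')$. The second detour must leave the $\lambda$-chain by some arc $\lambda^a_i\to\rho^a_i$. If $i>p'$, then $\lambda^a_i<y_{g'+1}$, and $W$ descends $J_{g'}$ between these two vertices, contrary to~\eqref{eq:forward}. So $i\le p'$. If now $p'\le p+L-1$, then $\nu^a_p<\rho^a_i$, and $W$ descends a long interval between these two vertices, again contrary to~\eqref{eq:forward}. Hence $p'\ge p+L$, and the slots of the detours form a schedule.
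\end{proof}

\section{Alcoved Polytopes}\label{sec:alcoved}

An \emph{alcoved polytope} is a polytope in $\R^d$ defined by inequalities $t_i-t_j\le b_{ij}$, where $0\le i,j\le d$, $t_0=0$, and $b_{ij}\in\Z$. We take it to be full-dimensional and given by these inequalities. Order polytopes and their integral dilates are alcoved. The gap in Proposition~\ref{prop:reduction} lets us lower the codegree by dilating.

\begin{corollary}\label{cor:alcoved}
For every fixed $c\ge1$, deciding levelness of alcoved polytopes of codegree $c$ is $\coNP$-complete.
\end{corollary}
\begin{proof}
A polytope $P$ of codegree $c$ is level exactly when, for all $k>c$, every interior lattice point $x$ of $kP$ can be written as $y+(x-y)$, with $y$ an interior lattice point of $cP$ and $x-y\in(k-c)P$. By Lemma~\ref{lem:height}, it suffices to consider $k\le d+1$. For given $k$ and $x$, the conditions on $y$ are
\[
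y_i-y_j\le cb_{ij}-1\qquad\text{and}\qquad(x_i-y_i)-(x_j-y_j)\le(k-c)b_{ij}
\]
for all defining inequalities with $i\ne j$. The Bellman--Ford algorithm decides in polynomial time whether such a system has an integer solution. So the problem is in $\coNP$.

For hardness, let $\Pi=\Pi(\varphi,5c,5c+2)$ and $P=5\,\order(\Pi)$. The interior lattice points of $kP$ are the labelings of height $5k$, so $P$ has codegree $c$. If $\varphi$ is unsatisfiable, then $\Pi$ is level, and the required decompositions exist. If $\varphi$ is satisfiable, then $\Pi$ has a minimal labeling of height $5(c+1)$. This is an interior lattice point of $(c+1)P$ with no such decomposition.
\end{proof}

\end{document}
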